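\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Stable classification of Danielewski hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

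\begin{abstract}
Poloni classified the Danielewski hypersurfaces $x^ny=Q(x,z)$ of $\C^3$ up to isomorphism. We classify all of them, including the non-normal ones, up to stable isomorphism. The answer is given in terms of the multiplicities of the fibre $x=0$ and of the formal completion along the singular locus. We show moreover that two stably isomorphic Danielewski hypersurfaces become isomorphic after multiplication by $\C^2$, and already after multiplication by $\C$ if the Picard group of their smooth locus has no torsion.
\end{abstract}

\maketitle

\section{Introduction}

Two varieties $X_1$ and $X_2$ are \emph{stably isomorphic} if $X_1\times\C^r\simeq X_2\times\C^r$ for some $r$. The surfaces $x^ny=z(z-1)$ are all stably isomorphic, although no two of them are isomorphic \cite{Dan,Fie}. This example led to the study of the \emph{Danielewski hypersurfaces} $X_{Q,n}=\{x^ny=Q(x,z)\}$, where $\deg Q(0,z)\geq2$. Poloni \cite{Pol} classified them up to isomorphism, which is the case $r=0$ of the problem of deciding when
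$$X_{Q_1,n_1}\times\C^r\simeq X_{Q_2,n_2}\times\C^r.$$
His proof rests on the fact that, for $n\geq2$, isomorphisms preserve the function $x$ up to a constant factor. This fails as soon as $r\geq1$.

In this paper we solve the problem for every $r\geq2$, with no hypothesis on the $Q_i$ or the $n_i$ (Theorem \ref{thm:main}). The main case is that of a surface $X$ without isolated singular points. Each line of the fibre $x=0$ then lies either in the smooth locus or in the singular locus. Let $k$ be the number of lines of the first kind, let $g$ be the greatest common divisor of their multiplicities, and let $T_X$ be the completion of $\C[X]$ along the lines of the second kind. If $k=0$, a complete stable invariant is the ring $T_X$ with its element $x$, taken up to a constant factor. If $k\geq1$, a complete stable invariant consists of $k$, $g$, the ring $T_X$, and the class of $x$ modulo $g$-th powers in $T_X[1/x]$, taken up to inversion. For instance, the non-normal surfaces
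$$x^4y=(z^2-x^3)((z-1)^m-x)\quad\text{and}\quad x^4y=(z^3-x^2)((z-1)^m-x)$$
are stably isomorphic exactly when $m=1$ or $m=5$. We obtain the same answer for $r=1$ unless $g\geq2$. When $g\geq2$, we do not know whether one factor $\C$ always suffices.

Earlier results mostly concern smooth surfaces and isomorphisms which respect the fibration $x$. When $Q(0,z)$ has simple roots, Danielewski's argument shows that $X_{Q,n}\times\C$ depends only on their number \cite{Wil,DP}, and Moser-Jauslin and Poloni \cite{MJP} made the isomorphisms explicit. Flenner, Kaliman and Zaidenberg \cite{FKZ} classified, up to isomorphism over the base, the cylinders over $\C$-fibred surfaces with reduced fibres. Cylinders over smooth surfaces with multiple fibres were studied by Masuda and Miyanishi \cite{MM} and by Dubouloz \cite{Dub}. Further families with isomorphic cylinders appear in \cite{Saha,GP}. We know of no earlier stable classification in the non-normal case.

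Our isomorphisms are obtained by gluing a formal neighbourhood of the fibre $x=0$ to an affine variety, and then moving the gluing map by locally nilpotent derivations. The approximation arguments are in the spirit of Anders\'en--Lempert theory \cite{AL}, and one step uses the formulas of \cite{MJP}. The obstruction modulo $g$ comes from a sum of Euler characteristics modelled on A'Campo's formula \cite{AC}.

Section 2 contains the definitions. In Section 3 we find the invariants of a stable isomorphism. Section 4 sets up the gluing, and Section 5 uses it to change the function $x$. The classification is stated and proved in Section 6.

\section{Definitions and notations}

All rings and homomorphisms are over $\C$.

\begin{defi}
For $n\geq1$ and $Q\in\C[x,z]$ with $\deg Q(0,z)\geq2$, the \emph{Danielewski hypersurface} $X=X_{Q,n}\subset\C^3$ is the zero set of $P=x^ny-Q(x,z)$.
\end{defi}

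The open set $\{x\neq0\}$ of $X$ is $\C^*\times\C$. Each root $\gamma$ of $Q(0,z)$ gives a line $\{x=0,z=\gamma\}$ on $X$, whose \emph{multiplicity} is that of $\gamma$. If $n=1$, then $X\simeq\{xy=Q(0,z)\}$, and a line of multiplicity $m\geq2$ carries an isolated singular point of type $A_{m-1}$. If $n\geq2$, then $dP$ is constant along each line. So if $X$ has no isolated singular point, each line is either \emph{regular} (contained in the smooth locus) or \emph{singular} (contained in the singular locus).

\begin{defi}
Suppose that $X$ has no isolated singular point. We denote by $k(X)$ the number of regular lines, by $g(X)$ the greatest common divisor of their multiplicities, and by $T_X$ the completion of $\C[X]$ along the singular lines. Thus $g(X)=0$ if $k(X)=0$, and $T_X=0$ if $X$ is smooth.
\end{defi}

\begin{defi}
Let $\cP=\C[y][[x,z]]$ and $I=(x,z)$. A \emph{tube} is a finite product $T$ of rings
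$$T_{Q,n}=\cP/(x^ny-Q),\qquad Q\in\C[[x,z]],\quad Q(0,0)=0,\quad Q(0,z)\neq0.$$
It is \emph{singular} if $x^ny-Q\in I^2$ for every factor. Its \emph{volume form} is $\omega=x^{-n}dx\wedge dz$, or the product of this form by a unit of $T$. We put $T_0=T_{z,1}=\C[y][[t]]$, where $t=x$.
\end{defi}

The $x$-adic completion of $\C[X]$ is a tube, with one factor for each line. The ideal $I$ is the Jacobson radical of a tube, and it defines the $x$-adic topology. Hence isomorphisms of tubes are continuous and extend to the rings $T[1/x]$. For a complete ring $A$ and variables $w=(w_1,\dots,w_r)$, we denote by $A\la w\ra$ the completion of $A[w]$, and by $F^0$ the value of $F$ at $w=0$.

\begin{lem}\label{lem:forms}\hfill
\begin{enumerate}
\item The tube of a regular line of multiplicity $m$ has an isomorphism with $T_0$ which maps $x$ to $t^m$.
\item This isomorphism, and every isomorphism between singular tubes, preserves the volume form up to a unit.
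\end{enumerate}
\end{lem}

\begin{proof}
If $m=1$, solve $P=0$ for $z$ and take $t=x$. Otherwise $P_x$ is a unit. Solving for $x$ gives the product of $z^m$ by a unit of $\C[y][[z]]$, and we take an $m$-th root. The claim on forms follows from $\omega=\pm dx\wedge dy/P_z=\pm dy\wedge dz/P_x$.

An isomorphism of connected singular tubes lifts to an endomorphism of $\cP$. The lift is bijective modulo $I^2$, so it is an automorphism. Its Jacobian is a unit, and it maps one equation to a unit multiple of the other. This suffices, since $\omega$ is the residue of $\pm dx\wedge dy\wedge dz/P$.
\end{proof}

\begin{lem}\label{lem:discs}
For a tube $T$, the ring $\Lambda=T[1/x]$ is a finite product of algebras of closed discs
$$\Big\{\sum a_i\nu^i \;\Big|\; a_i\in\C((t)),\ |a_i|\varrho^i\to0\Big\},$$
where $|\cdot|$ is the $t$-adic norm. On each factor, $\omega$ is a unit multiple of $dt\wedge d\nu$.
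\end{lem}

\begin{proof}
Multiplying $y$ by a unit, we may assume that $Q$ is a Weierstrass polynomial in $z$. Then $T_{Q,n}[1/x]$ is the algebra of the affinoid subset $\{|Q|\leq|x|^n\}$ of the line over $\C((x))$. Over a finite extension, this set is a disjoint union of closed discs, each containing a root of $Q$ (see \cite[Ch.~2]{FP}). The connected components correspond to the Galois orbits of discs. The stabilizer of a disc has a fixed field $\C((t))$ with $t^e=x$, and the mean $z_0$ of the roots in the disc is a centre defined over this field. We take $\nu=z-z_0$.
\end{proof}

We call the factors of $\Lambda$, and those of $\Omega=T\la w\ra[1/x]$, the \emph{branches}. Each has a multiplicative Gauss norm, with $|\nu|=\varrho$ and $|w_i|=1$, which defines its topology. Formulas involving $t$, $\nu$ or the norm are to be read on every branch. We define $\{p,q\}$ for $p,q\in\Lambda$, and the Jacobian of $f_0,\dots,f_{r+1}\in\Omega$, by
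$$dp\wedge dq=\{p,q\}\,\omega,\qquad df_0\wedge\dots\wedge df_{r+1}=\Jac(f)\,\omega\wedge dw_1\wedge\dots\wedge dw_r.$$

A unit of $\Omega$ has the form $a=\lambda t^e(1+F)$ with $\lambda\in\C^*$ and $|F|<1$. We put $\ord a=e$; this is a vector with one entry for each branch. A unit is an $m$-th power if and only if $m$ divides its order. It is \emph{small} if all entries of its order are positive, and \emph{large} if its inverse is small.

For units $t',\ell$ with $\ord t'=1$, we may use $(t',\ell\nu)$ as coordinates instead of $(t,\nu)$ without changing the norm. In particular, for a small unit $a$ we may choose $t$ with $a=t^{\ord a}$. We then let $L_a\subset\Omega$ be the product of the fields $\C((t))$. By the binomial series, a closed subalgebra which contains $L_a$ and a unit also contains the inverse of this unit and all its roots in $\Omega$.

\begin{defi}
Let $a$ be a small unit. A unit $f$ is \emph{separating} for $a$ if the fractions $\ord f/\ord a$ on the various branches are in lowest terms and pairwise distinct. If $a\in\Lambda$, a \emph{generator} for $a$ is an element $q\in\Lambda$ such that $\C[a^{\pm1},q]$ is dense in $\Lambda$.
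\end{defi}

Every element of $\Omega$ becomes separating after adding a suitable element of $L_a$ of large norm.

\begin{lem}\label{lem:gen}
Let $a$ be a small unit, which lies in $\Lambda$ in (2) and (3).
\begin{enumerate}
\item If $f$ is separating, the closure of $\C[a^{\pm1},f]$ contains $L_a$.
\item If $q$ is a generator, then $\{a,q\}$ is a unit and $q=\rho+\ell\nu$ with $\rho\in L_a$, $\ell\in\Lambda^*$. Every separating unit of this form is a generator.
\item Every element of $L_a$ is a limit of elements $\xi$ such that $\C[a^{-1},\xi]$ is dense in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $i/e$ be the least of the fractions. A constant multiple $U$ of $f^ea^{-i}$ satisfies $|U-1|<1$ on the corresponding branch and $|U|<1$ on the others. Iterating $U\mapsto3U^2-2U^3$ gives the idempotent of this branch in the limit. By induction, the closure contains all idempotents, so we may work on one branch. There it contains $U^{-1}$, hence $f^{-1}$, hence a monomial $t'$ in $a,f$ of order one. It also contains the $e$-th roots of $a/t'^e$, and therefore those of $a$.

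(2) Approximating $t$ and $\nu$ by elements of $\C[a^{\pm1},q]$, we see that $\{a,q\}$ divides a unit. Expand $q$ as a series in $\nu$ over $L_a$. Its derivative is a unit, so the linear term dominates the higher ones. The last assertion follows from (1).

(3) It suffices to approximate an element $\xi_0$ which is a Laurent polynomial in $t$ on every branch. Such an element is a root of a separable polynomial $F$ with coefficients in $\C[a^{-1}]$. Take a generator $q$ with $|q|<1$. Hensel's lemma gives $\xi_j\to\xi_0$ with $F(\xi_j)=a^j(1+q)$. The closure of $\C[a^{-1},\xi_j]$ contains $q$, then $(1+q)^{-1}$, and then $a$.
\end{proof}

\section{Invariants of stable isomorphisms}

We first show that singular tubes satisfy cancellation.

\begin{prop}\label{prop:cancel}
Let $T_1,T_2$ be singular tubes and let $\Phi:T_2\la w\ra\to T_1\la w\ra$ be an isomorphism. Then there is an isomorphism $\varphi:T_2\to T_1$ with $\ord\varphi(x)=\ord\Phi(x)$. If $\Phi(x)=\lambda x$ with $\lambda\in\C^*$, we can take $\varphi(x)=\lambda x$.
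\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem:slice}
Let $A_1,A_2$ be Noetherian rings, complete for their Jacobson radicals $I_i$, with $A_i/I_i=\C$ or $\C[y]$. Let $\Phi:A_2\la w\ra\to A_1\la w\ra$ be an isomorphism whose reduction maps $A_2/I_2$ onto $A_1/I_1$. Then $\varphi(F)=\Phi(F)^0$ defines an isomorphism $A_2\to A_1$.
\end{lem}

\begin{proof}
Since $\Phi(I_2)$ generates $I_1A_1\la w\ra$, the set $\varphi(I_2)$ generates $I_1$. As $\varphi$ is onto modulo $I_1$, it is onto. By symmetry there is a surjection $A_1\to A_2$, and a surjective endomorphism of a Noetherian ring is bijective.
\end{proof}

If $T$ is a singular tube, every derivation of $T\la w\ra$ preserves the Jacobian ideal. Since the characteristic is zero, it also preserves its radical, which is generated by $I$.

\begin{lem}\label{lem:product}
Let $T=T_{Q,n}$ be singular and let $C=\C[[x,z]]/(Q)$. If $T$ has a derivation $\delta$ with $\delta y=1$, then $T\simeq C\la y\ra$. If also $\delta x=0$, the isomorphism can be chosen to fix $x$.
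\end{lem}

\begin{proof}
Choose $j$ with $P\notin I^j$ and $I^j\subset(x^{n+1})+IP$ in $\cP$. The derivation $\delta$ is a connection on the finite $\C[y]$-algebra $T/I^j$. By parallel transport, this algebra is analytically the constant family with fibre $C/I^j$. The isomorphisms with the constant family (fixing $x$, if $\delta x=0$) thus form a torsor over the affine line under a linear algebraic group.

Such a torsor is trivial. Indeed, the line is simply connected, so we may assume that the group is connected. Torsors under connected linear groups over $\C(y)$ are trivial \cite[III.2.3]{Ser}. Hence our torsor reduces to a Borel subgroup, and torsors under connected solvable groups over the line are trivial.

Lifting a trivialization, we get a $\C[y]$-automorphism $\psi$ of $\cP$ with $(\psi Q)+I^j=(P)+I^j$, which fixes $x$ if $\delta x=0$. So $P\equiv u\,\psi Q$ modulo $I^j$, and $u$ is a unit because $P\notin I^j$. By the choice of $j$, we have $(\psi Q)=(P+x^{n+1}F)$ for some $F\in\cP$. This is the image of $(P)$ under the automorphism $y\mapsto y+xF$.
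\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
We may assume that the tubes are connected. If $\Phi(x)=\lambda x$, we only consider derivations which annihilate $x$. The reduction of $\Phi$ gives two coordinate functions $y_1,y_2$ on $\C^{r+1}$, one from each tube.

Suppose that, for some $\gamma\in\C$, every derivation $\delta$ of $T_1$ has $\delta y\in(I,y-\gamma)$. Specializing $w$, we see that every derivation of $T_1\la w\ra$ induces a vector field tangent to $\{y_1=\gamma\}$. This applies to the derivations $\der/\der w_i$ of $T_2\la w\ra$, which span $\ker dy_2$. Hence $y_2$ is constant on $\{y_1=\gamma\}$. Since the fibres of $y_2$ are reduced and irreducible, $y_2$ is an affine function of $y_1$, and Lemma \ref{lem:slice} applies.

Otherwise the elements $\delta y$ form the unit ideal, so $T_1\simeq C\la y\ra$ by Lemma \ref{lem:product}. Every automorphism of $\C^{r+1}$ then lifts to a $C$-automorphism of $T_1\la w\ra$. Such a lift preserves orders, because the branches are the rings $\C((t))\la y,w\ra$, where $\C((t))$ runs over the factors of the total ring of fractions of $C$. In the case $\Phi(x)=\lambda x$, it also fixes $x$. So we may assume $y_2=y_1$ and apply Lemma \ref{lem:slice} again.
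\end{proof}

The remaining invariant is global.

\begin{prop}\label{prop:sign}
Let $X_1,X_2$ be Danielewski hypersurfaces without isolated singular points, and let $\Phi:X_1\times\C^r\to X_2\times\C^r$ be an isomorphism. Then $X_1$ and $X_2$ have the same $k$ and the same $g$. If $k=0$, then $\Phi^*x\in\C^*x$. If $k\geq1$, then $\Phi^*x=x^{\pm1}h^g$ for some rational function $h$.
\end{prop}

\begin{proof}
Let $U_i$ be the smooth locus of $X_i$. Then $\Phi$ maps $U_1\times\C^r$ onto $U_2\times\C^r$, and $k(X_i)$ is the Euler characteristic $\chi(U_i)$. If $k=0$, then $x$ generates the units of $U_i\times\C^r$ modulo constants. As $1/x$ is not regular on $X_1$, we get $\Phi^*x\in\C^*x$.

Let $k\geq1$. The units on $U_i$ are constant, and $\Pic U_i$ is the quotient of $\Z^k$ by the vector of multiplicities. Its torsion subgroup is cyclic of order $g(X_i)$, generated by $\dv(x)/g(X_i)$. Therefore $g(X_1)=g(X_2)=g$ and $\Phi^*x=x^jh^g$ with $j$ prime to $g$. We must show that $j\equiv\pm1$ modulo $g$, and may assume $g\geq3$.

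Let $V$ be a smooth variety and let $f$ be a rational function whose divisor on $V$ is divisible by $g$. Choose a smooth completion with simple normal crossing boundary $\bigcup E_i$, and let $E_i^\circ$ be $E_i$ minus the other components. Put
$$e(V,f)=\sum_i\chi(E_i^\circ)\,[\ord_{E_i}f]$$
in the free abelian group on the set $\Z/g\Z$, modulo the relation $[0]=0$.

This sum is independent of the completion. By weak factorization \cite[Theorem 0.3.1]{AKMW}, two completions are connected by blow-ups and blow-downs along smooth connected centres $Y$ which lie in the boundary and have normal crossings with it. Suppose that $Y$ has codimension $d$ and lies in exactly $s$ components. Let $Y^\circ$ be $Y$ minus the other components, and let $E$ be the exceptional divisor. Then $E^\circ$ is a bundle over $Y^\circ$ with fibre $(\C^*)^{s-1}\times\C^{d-s}$. If $s\geq2$, then $\chi(E^\circ)=0$ and no $E_i^\circ$ changes. If $s=1$ and $Y\subset E_i$, then $E_i^\circ$ loses $Y^\circ$, while $\chi(E^\circ)=\chi(Y^\circ)$ and $\ord_Ef\equiv\ord_{E_i}f$. In both cases the sum is unchanged.

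Product completions give $e(V\times\C,f)=e(V,f)$, so $e(\C^*\times\C,x)=[1]+[-1]$. Now complete $U_i$ so that the boundary, together with the closures of the regular lines, has simple normal crossings. Such a closure $D$ meets only one other component $E$ of this divisor, and meets it once. From $\dv(x)\cdot D=0$ we get $\ord_Ex\equiv0$ modulo $g$. Removing the regular lines therefore does not change the sum, and $e(U_i,x)=[1]+[-1]$. It follows that
$$[1]+[-1]=e(U_2\times\C^r,x)=e(U_1\times\C^r,x^jh^g)=[j]+[-j].\qedhere$$
\end{proof}

\section{Gluing tubes with locally nilpotent derivations}

Fix a tube $T$. The ring $T\la w\ra$ lies in the unit ball of $\Omega$ and contains the ball of some radius $c$ with $0<c<1$. Let $G$ be the group of automorphisms $\Theta$ of $\Omega$ with $|\Theta F-F|\leq c|F|$ for all $F$. It preserves $T\la w\ra$. It contains every substitution which changes each of the coordinates $t,\nu,w_i$ by a relative error of at most $c$. Its elements multiply $\omega\wedge dw$ by a factor at distance at most $c$ from $1$.

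We call a unit $F$ \emph{flat} if $|F/F^0-1|\leq c$. The flat units form a group which contains $\Lambda^*$ and is closed under taking roots in $\Omega$.

\begin{lem}\label{lem:G}\hfill
\begin{enumerate}
\item If $\Jac(f_0,\dots,f_{r+1})$ is a unit, the $G$-orbit of $f$ is a neighbourhood of $f$.
\item Let $p,\ell$ be flat units with $p$ small, and let $q=\rho+\ell\nu$ with $\rho\in L_p$. Then $(p,q)$ lies in the $G$-orbit of $(p^0,q^0)$.
\item Let $r=1$. Suppose that $(p',q')$ lies in the $G$-orbit of $(p,q)\in\Lambda^2$ and that $J=\Jac(p',q',f)$ is a flat unit. Then $(p',q',f)$ lies in the $G$-orbit of $(p,q,\sigma+J^0w/\{p,q\})$ for some $\sigma\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The derivations $\der_i$ dual to the $df_i$ are bounded and commute. For $f'$ close to $f$, the Taylor series $\sum_\alpha(f'-f)^\alpha\der^\alpha/\alpha!$ is an element of $G$ which maps $f$ to $f'$.

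(2) Write $p=t^{\ord p}$. Then $t$ is flat, and we substitute $(t,\ell\nu,w)$ for the coordinates $(t^0,\ell^0\nu,w)$.

(3) After applying an element of $G$, the triple is $(p,q,f_1)$, with Jacobian $J^0(1+F)$ and $|F|\leq c$. This Jacobian equals $\{p,q\}\,\der f_1/\der w$. Hence $f_1=f_1^0+J^0w'/\{p,q\}$, where $w'=w+\int_0^wF\,dw$. The substitution $w\mapsto w'$ belongs to $G$.
\end{proof}

\begin{defi}
A \emph{chart} of a finitely generated domain $R$ of dimension $r+2$ is an equality $R[1/\Delta]=\C[Z_0,\dots,Z_{r+1}][1/\Delta]$, where $0\neq\Delta\in R\cap\C[Z]$. A tuple $f$ in $\Omega$ such that $\Delta(f)$ and $\Jac(f)$ are units defines a homomorphism $\alpha:R\to\Omega$, which we call a \emph{gluing map}. The \emph{glued ring} is $R_\alpha=\alpha^{-1}(T\la w\ra)$.
\end{defi}

The isomorphism class of $R_\alpha$ is unchanged if we compose $\alpha$ with an automorphism of $R$ or of $T\la w\ra$. The next lemma is our main way of modifying a gluing map.

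\begin{lem}\label{lem:move}
Suppose that $\Delta$ does not involve $Z_i$. Let $B\subset R$ be the kernel of $\der/\der Z_i$ and let $\Gamma$ be the closure of $\alpha(B)$. If $\alpha(\Delta)^{-1}\in\Gamma$, then adding an element of $\Gamma$ to $f_i$ does not change the isomorphism class of $R_\alpha$.
\end{lem}

\begin{proof}
For large $j$, the derivation $\Delta^j\der/\der Z_i$ preserves $R$, and it is locally nilpotent. So $Z_i\mapsto Z_i+F$ is an automorphism of $R$ for all $F\in\Delta^jB$. The set $\alpha(\Delta^jB)$ is dense in $\Gamma$, and adding an element of $\Gamma$ to $f_i$ preserves the Jacobian. We conclude by Lemma \ref{lem:G}(1).
\end{proof}

Let $r=1$ and $\cL=\C[Z_0^{\pm1},Z_1,Z_2]$. For a small unit $a\in\Lambda$ and a generator $q$ for $a$, we denote by $M(T,a)$ the ring glued from $\cL$ by $(a,q,w/\{a,q\})$. It is unaffected by multiplying $\omega$ by a unit of $T$.

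\begin{prop}\label{prop:M}\hfill
\begin{enumerate}
\item Suppose that $(p',q')$ lies in the $G$-orbit of $(a,q)$, and that $J=\Jac(p',q',f)$ is a flat unit with $J^0$ a power of $a$. Then the ring glued from $\cL$ by $(p',q',f)$ is isomorphic to $M(T,a)$.
\item Up to isomorphism, $M(T,a)$ does not depend on $q$.
\item If $T$ is the $x$-adic completion of $\C[X_{Q,n}]$, then $M(T,x)\simeq\C[X_{Q,n}\times\C]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lem:G}(3), remove $\sigma$ by Lemma \ref{lem:move}, and divide $Z_2$ by a power of $Z_0$.

(2) Let $q'$ be another generator and put $q'_j=q'+a^jw/\{a,q\}$. Using Lemma \ref{lem:move} and automorphisms of $\cL$, we replace $(a,q,w/\{a,q\})$ first by $(a,q,q'_j)$ and then by $(a,q'_j,-a^{-j}q)$. The last triple has Jacobian $1$. For large $j$, the pair $(a,q'_j)$ lies in the $G$-orbit of $(a,q')$ by Lemma \ref{lem:G}(1), so (1) applies.

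(3) The element $z$ is a generator, and $\{x,z\}=x^n$. An element of $\C[x^{\pm1},z,w]$ is regular on $X_{Q,n}\times\C$ if and only if it lies in $T\la w\ra$.
\end{proof}

\section{Changing the fibration}

We now show that a regular line allows us to change the function $x$ near all the other lines. Fix a tube $T$ and an integer $m\geq1$. For a small unit $a\in\Lambda$, put
$$M_m(a)=M(T_0\times T,(t^m,a)).$$

\begin{thm}\label{thm:slide}
Let $a,b$ be small units of $\Lambda$.
\begin{enumerate}
\item If $\ord b\equiv-(1+m)\ord a$ or $\ord b\equiv\ord a$ modulo $m^2$, then $M_m(a)\simeq M_m(b)$.
\item If $\ord b\equiv\ord a$ or $\ord b\equiv-\ord a$ modulo $m$, then the polynomial rings in one variable over $M_m(a)$ and $M_m(b)$ are isomorphic.
\end{enumerate}
\end{thm}

The proof takes place on an auxiliary threefold. Let the $m$-th roots of unity act on
$$\tilde R=\C[s_+,s_-,u,v]/(s_+s_--u^m+1)$$
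with weights $(1,-1,-1,1)$, and let $R$ be the ring of invariants. It contains the elements $\tau=v^m$, $Z=uv$, $\xi_+=s_+v^{m-1}$, $\xi_-=s_-v$ and $x_\pm=s_\pm^m$, which satisfy
\begin{equation}\label{eq:rel}
\xi_+\xi_-=Z^m-\tau,\qquad x_+=\xi_+^m\tau^{1-m},\qquad x_-=\xi_-^m\tau^{-1}.
\end{equation}
The ring $R[1/\tau]$ is generated by $\tau^{\pm1},\xi_+,\xi_-,Z$. For each sign $\eps$, we thus have a chart $(\tau,\xi_\eps,Z)$ with $\Delta=\tau\xi_\eps$. We also have a chart $(x_\eps,h_\eps,f_\eps)$ with $\Delta=x_\eps$, where $h_\eps=us_\eps^{\eps}$ and $f_\eps=vs_\eps^{-\eps}$. The charts are related by
\begin{equation}\label{eq:rel2}
f_+=\tau/\xi_+,\qquad f_-=\xi_-,\qquad h_\eps=Z/f_\eps,\qquad \tau=x_\eps^{\eps}f_\eps^m.
\end{equation}
By these formulas, the four forms $d\tau\wedge d\xi_\eps\wedge dZ/(\tau\xi_\eps)$ and $dx_\eps\wedge dh_\eps\wedge df_\eps/x_\eps$ agree up to sign. We use the same letters for these elements and for their images under a gluing map.

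Call a pair $(\tau,\xi)$ of units of $\Lambda$ \emph{admissible} if $\C[\tau,\xi]$ is dense in $\Lambda$. As in Lemma \ref{lem:gen}(2), $\{\tau,\xi\}$ is then a unit, and we put $\mu_\xi=\tau\xi/\{\tau,\xi\}$. Let $R_\eps(\tau,\xi)$ be the ring glued from $R$ by the triple
\begin{equation}\label{eq:glue}
(\tau,\xi_\eps,Z)=(\tau,\xi,\sigma+\mu_\xi w),\qquad\sigma\in\Lambda.
\end{equation}
By Lemma \ref{lem:move}, its isomorphism class does not depend on $\sigma$.

The roots of unity permute the components of the divisor $\{s_\eps=0\}$ of $\spec\tilde R$ transitively. The order of vanishing along the component $u=1$ is computed by the substitution $s_\eps=t$, $u=1+ty$, $v=w$. Hence $R$ is itself glued from $\cL=R[1/x_\eps]$ and the tube $T_0$, by the triple $(t^m,t^\eps(1+ty),t^{-\eps}w)$. Consider a gluing map \eqref{eq:glue}, of either sign, which sends $x_\eps$ to a small unit. Its glued ring is then also glued from $\cL$ and $T_0\times T$, by the triple
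\begin{equation}\label{eq:triple}
\mathbf x=(t^m,x_\eps),\qquad \mathbf h=(t^\eps(1+ty),h_\eps),\qquad \mathbf f=(t^{-\eps}w,f_\eps).
\end{equation}
After multiplying the volume forms of $T_0$ and $T$ by constants, $\Jac(\mathbf x,\mathbf h,\mathbf f)=\mathbf x$.

\begin{lem}\label{lem:rec1}
If $(\tau,\xi)$ is admissible and $a=\xi^m\tau^{1-m}$ is small, then $R_+(\tau,\xi)\simeq M_m(a)$.
\end{lem}

\begin{proof}
Let $q$ be a separating generator for $a$. Since $f_+\in\Lambda^*$, we can choose $\sigma$ so that $h_+=a^{-j}q+\mu_\xi w/f_+$. For large $j$, the element $\mathbf h^0$ is separating for $\mathbf x=(t^m,a)$, so it is a generator by Lemma \ref{lem:gen}(2). As $a^jh_+\to q$, the pair $(\mathbf x,\mathbf h)$ lies in the $G$-orbit of $(\mathbf x,\mathbf h^0)$ for large $j$. We apply Proposition \ref{prop:M}(1).
\end{proof}

\begin{lem}\label{lem:rec2}
Let $\tau,\xi$ be units of $\Lambda$, and let $a$ be the value of $x_\eps$ given by \eqref{eq:rel} for $\xi_\eps=\xi$. Suppose that $\tau$ and $a$ are small. Then there is a unit $\eta$, which is a generator for $\tau$, such that $\xi\eta$ is an $m$-th power and such that, for all sufficiently large and divisible $j$, the pair $(\tau,\tau^{-mj}\eta)$ is admissible and
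$$R_{-\eps}(\tau,\tau^{-mj}\eta)\simeq M_m(a).$$
\end{lem}

\begin{proof}
Let $f^0$ be the value of $f_\eps$ for $\xi_\eps=\xi$. By Lemma \ref{lem:gen}(3), there are units of any prescribed order which are generators for $\tau$. We choose one, $\eta$, such that $\xi\eta=\sigma^m$ with $\sigma/f^0$ separating for $a$. Write $\eta=\rho+\ell\nu$ with $\rho\in L_\tau$ and $\ell\in\Lambda^*$. Since $\eta$ is a unit, $|\ell\nu|<|\rho|$.

Put $\eta_j=\tau^{-mj}\eta$, and choose $U\in\eta\,\C[\tau^{\pm1},\eta]$ with $|U-1|<1$. For large $j$, we have $\tau^{-1}U\in\C[\tau,\eta_j]$. The closure of this ring then contains $U^{-1}$ and $\tau^{-1}$, so $(\tau,\eta_j)$ is admissible. Note that $\mu=\mu_{\eta_j}$ does not depend on $j$.

Choose $\sigma_j\to\sigma$ with $\sigma_j^m=\xi\eta+\tau^{mj+1}$, and use the gluing map given by $\xi_{-\eps}=\eta_j$ and $Z=\tau^{-j}\sigma_j+\mu w$. Then
$$\xi_\eps=\frac{(\sigma_j+\tau^j\mu w)^m-\tau^{mj+1}}{\eta}$$
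tends to $\xi$, and $\xi_\eps^0=\xi$. For large $j$, the elements $Z,\xi_\eps,x_\eps,f_\eps,h_\eps$ are therefore flat units, and $x_\eps^0=a$. Moreover $\ord h_\eps=\ord(\sigma/f^0)-j\ord\tau$. So, if $j$ is large and divisible by all entries of $\ord a$, the element $\mathbf h$ of \eqref{eq:triple} is separating for $\mathbf x$.

By Lemmas \ref{lem:gen}(1) and \ref{lem:move}, we may add any element of $L_{\mathbf x}$ to $\mathbf f$. We do this so as to make it separating. By the same lemmas, we may then add to $\mathbf h$ any element of the closure $\Gamma$ of $L_{\mathbf x}[\mathbf f]$. On the branches of $T$, the ring $\Gamma$ contains $f_\eps^{\pm1}$, $\tau$ and $\xi_\eps$ by \eqref{eq:rel2}, and hence $L_\tau$. Now
$$h_\eps^m=f_\eps^{-m}\big(\xi_\eps\tau^{-mj}(\rho+\ell\nu)+\tau\big).$$
Let $H$ be the $m$-th root of $f_\eps^{-m}(\xi_\eps\tau^{-mj}\rho+\tau)$ with $|H/h_\eps-1|<1$. For large $j$ it is a flat unit, and it belongs to $\Gamma$. Dividing $h_\eps^m-H^m$ by the flat unit $\sum_i h_\eps^iH^{m-1-i}$, we see that $h_\eps-H$ is the product of $\nu$ by a flat unit. On $T_0$, the same holds with $H=t^\eps$ and $\nu=y$.

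We may thus replace $\mathbf h$ by a separating unit $q=\rho'+\ell'\nu$, with $\rho'\in L_{\mathbf x}$ and $\ell'$ flat. The Jacobian of the triple is still $\mathbf x$. The element $q^0$ is a generator for $\mathbf x^0=(t^m,a)$, so Lemma \ref{lem:G}(2) and Proposition \ref{prop:M}(1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}(1)]
The second case follows by applying the first one twice, so let $\ord b\equiv-(1+m)\ord a$ modulo $m^2$. Put $\tau=\xi_a=a$, and choose $\xi_b$ with $\xi_b^m=ab$. The congruence says that $\xi_a\xi_b$ is an $m$-th power. Apply Lemma \ref{lem:rec2} to $\xi_a$ with $\eps=+$ and to $\xi_b$ with $\eps=-$. We get generators $\eta_a,\eta_b$ for $\tau$, with $\eta_a\eta_b=\sigma^m$ for some unit $\sigma$, such that
$$M_m(a)\simeq R_-(\tau,\tau^{-mj}\eta_a),\qquad M_m(b)\simeq R_+(\tau,\tau^{-mj}\eta_b)$$
for all sufficiently large and divisible $j$.

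For the first ring, use the gluing map with $Z=\tau^{-2j}\sigma+\mu w$, where $\mu=\tau\eta_a/\{\tau,\eta_a\}$. Then
$$\tau^{mj}\xi_+=\frac{(\sigma+\tau^{2j}\mu w)^m-\tau^{2mj+1}}{\eta_a}\longrightarrow\eta_b.$$
By Lemma \ref{lem:G}(1) applied to $(\tau,\eta_b,w)$, the pair $(\tau,\xi_+)$ lies in the $G$-orbit of $(\tau,\tau^{-mj}\eta_b)$ for large $j$. Also $\Jac(\tau,\xi_+,Z)=-\tau\xi_+$ is flat. By Lemma \ref{lem:G}(3), an element of $G$ followed by $w\mapsto-w$ transforms our gluing map into one which defines the second ring.
\end{proof}

For the second part we adjoin a variable $v'$ to $R$, which provides many more charts.

\begin{lem}\label{lem:two}
Let $\tau$ be a large unit of $\Lambda$ such that $i/\gcd(i,m)$ is prime to $m$ for every entry $-i$ of $\ord\tau$. Then the rings $A(\xi)=R_+(\tau,\xi)[v']$, for $(\tau,\xi)$ admissible, are all isomorphic.
\end{lem}

\begin{proof}
We first construct the charts, following \cite{MJP}. Let $\theta$ be a polynomial such that the $\theta(\zeta v)$, for $\zeta^m=1$, are pairwise distinct. Put $N(Y)=\prod_\zeta(Y-\theta(\zeta v))\in\C[\tau][Y]$, and let $\Delta\in\C[\tau]$ be the product of $\tau$ and the discriminant of $N$. Over $B=\C[\tau,1/\Delta]$, the substitution $Y\mapsto\theta(Z)$ is an isomorphism $B[Y]/(N)\to B[Z]/(Z^m-\tau)$, as one sees after adjoining $v$. Let $Z\mapsto\psi(Y)$ be its inverse, and set
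$$Y=\theta(Z)+\xi_+v',\qquad \eta=N(Y)/\xi_+,\qquad \kappa=(\psi(Y)-Z)/\xi_+.$$
Then $\eta\in R[v']$ and $\kappa\in R[v'][1/\Delta]$. Conversely, $N$ divides $\psi^m-\tau$ and $Y-\theta(\psi)$. Hence $Z=\psi(Y)-\xi_+\kappa$, $\xi_-$ and $v'$ lie in $B[\xi_+,\eta,Y,\kappa]$, and
$$R[v'][1/\Delta]=B[\xi_+,\eta,Y,\kappa]/(\xi_+\eta-N(Y)).$$
So $(\tau,\xi_+,Y,\kappa)$ and $(\tau,\eta,Y,\kappa)$ are charts of $R[v']$.

Take $r=2$. In either chart, if the first two entries of a gluing map are admissible, Lemma \ref{lem:move} lets us add to one of the last two entries any polynomial over $\Lambda$ in the other. The change from $(Z,v')$ to $(Y,\kappa)$ is a composition of such operations, through $(Z,Y/\xi_+)$ and $(Y,-Z/\xi_+)$. Thus $A(\xi)$ is isomorphic to the ring glued by $(\tau,\xi,\mu_\xi w_1,w_2)$ in the first chart. For $(\tau,\eta)$ admissible, let $A_\theta(\eta)$ be the ring glued by $(\tau,\eta,\mu_\eta w_1,w_2)$ in the second. We claim that
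\begin{equation}\label{eq:exch}
A(\xi)\simeq A_\theta(\eta)\quad\text{if}\quad\xi\eta=N(\sigma)\text{ for some }\sigma\in\Lambda.
\end{equation}
Diagonal matrices of determinant one are products of elementary ones, so we may glue $A_\theta(\eta)$ with $Y=\sigma+\tau^{-j}\mu_\eta w_1$ and $\kappa=\tau^jw_2$. Then $\xi_+=N(Y)/\eta$ tends to $\xi$, and $\Jac(\tau,\xi_+,Y)=-\tau^{1-j}\xi_+$. For large $j$, Lemma \ref{lem:G}(1) and (3), applied in the variable $w_1$, transform $(\tau,\xi_+,Y,\kappa)$ into $(\tau,\xi,\sigma'-\tau^{-j}\mu_\xi w_1,\tau^jw_2)$ with $\sigma'\in\Lambda$. This gives $A(\xi)$ and proves \eqref{eq:exch}.

By Lemma \ref{lem:gen}(3), every unit of $L=L_{1/\tau}$ is a limit of units $\xi$ with $(\tau,\xi)$ admissible. By Hensel's lemma, every sufficiently large unit whose order is divisible by $m$ is a value of $N$. Applying \eqref{eq:exch} with $\eta$ very large, we see that $A(\xi)$ depends only on $\ord\xi$ modulo $m$. Applying it with $\xi$ very large, we then get $A_\theta(\eta)\simeq A(\xi)$ whenever $\ord\xi\equiv-\ord\eta$.

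Now let $\sigma\in L$ be such that $N(\sigma)$ and $N'(\sigma)$ are units. Approximate the two factors of any decomposition of $N(\sigma)$ in $L^*$ by $\xi$ and $\eta$ as above. By Hensel's lemma, $\xi\eta$ is still a value of $N$. It follows that $A(\xi)$ is unchanged when $\ord\xi$ is shifted by $\ord N(\sigma)$.

It remains to see that these shifts generate all vectors modulo $m$. Fix a branch, on which $\tau=t^{-i}$. Put $d=\gcd(i,m)$ and $m'=m/d$, and take $\theta(Z)=Z^{m'}+Z^{m'-1}$. With $v=t^{-i/m}$, take $\sigma=v^{m'}=t^{-i/d}$ on this branch. The factor $\sigma-\theta(\zeta v)$ has norm $|v|^{m'-1}$ if $\zeta^{m'}=1$, and $|v|^{m'}$ otherwise. Hence $N(\sigma)$ has order $-(m-1)i/d$, which is prime to $m$. A small perturbation of $\sigma$ ensures $N'(\sigma)\neq0$. On the other branches take $\sigma$ very large, so that the order of $N(\sigma)$ is divisible by $m$. As the branch varies, these shifts generate everything.
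\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}(2)]
By (1), we may assume $\ord b\equiv\ord a$ modulo $m$. Units modulo a divisor of $m$ lift to units modulo $m$, so there is a $\tau$ as in Lemma \ref{lem:two} with $\ord\tau\equiv\ord a$ modulo $m$. Choose small units $\xi,\xi'$, with $(\tau,\xi)$ and $(\tau,\xi')$ admissible, such that the orders of $\xi^m\tau^{1-m}$ and $\xi'^m\tau^{1-m}$ are congruent modulo $m^2$ to those of $a$ and $b$. By (1) and Lemma \ref{lem:rec1}, we have $M_m(a)[v']\simeq A(\xi)$ and $M_m(b)[v']\simeq A(\xi')$. These rings are isomorphic by Lemma \ref{lem:two}.
\end{proof}

\section{Classification up to stable isomorphism}

\begin{thm}\label{thm:main}
Two Danielewski hypersurfaces $X_1=X_{Q_1,n_1}$ and $X_2=X_{Q_2,n_2}$ are stably isomorphic if and only if one of the following conditions holds.
\begin{enumerate}
\item[(a)] $n_1=n_2=1$, and there is a bijection between the roots of $Q_1(0,z)$ and those of $Q_2(0,z)$ which preserves multiplicities.
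\item[(b)] Neither surface has an isolated singular point, $k(X_1)=k(X_2)=0$, and there is an isomorphism $\varphi:T_{X_2}\to T_{X_1}$ with $\varphi(x)\in\C^*x$.
\item[(c)] Neither surface has an isolated singular point, $k(X_1)=k(X_2)\geq1$, $g(X_1)=g(X_2)=g$, and there is an isomorphism $\varphi:T_{X_2}\to T_{X_1}$ such that $\varphi(x)x$ or $\varphi(x)/x$ is a $g$-th power in $T_{X_1}[1/x]$.
\end{enumerate}
In all these cases, $X_1\times\C^2\simeq X_2\times\C^2$. In cases (a) and (b), and in case (c) with $g=1$, we even have $X_1\times\C\simeq X_2\times\C$.
\end{thm}

\begin{proof}
Suppose that $X_1\times\C^r\simeq X_2\times\C^r$. If one surface has an isolated singular point, the singular locus of the product has dimension $r$. So the other surface has one too, and $n_1=n_2=1$. The components of this locus correspond to the multiple roots, and a root of multiplicity $m$ gives a component along which the Jacobian subscheme has length $m-1$. The Euler characteristic is the number of all distinct roots. This proves (a). If there is no isolated singular point, we apply Proposition \ref{prop:sign}, complete along the singular locus, and apply Proposition \ref{prop:cancel}. This gives (b) or (c).

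Conversely, let $T_i$ be the $x$-adic completion of $\C[X_i]$, so that $\C[X_i\times\C]\simeq M(T_i,x)$. In case (a), both $T_i$ are isomorphic to the product of the tubes $T_{z^m,1}$, where $m$ runs over the multiplicities, by maps which preserve $x$ and $\omega$. In case (b), we have $T_i=T_{X_i}$, and $\varphi$ preserves the volume form by Lemma \ref{lem:forms}. In both cases $M(T_1,x)\simeq M(T_2,x)$ by Proposition \ref{prop:M}.

In case (c), Lemma \ref{lem:forms} and $\varphi$ identify both $T_i$ with $T=T_0^k\times T_{X_1}$. The two functions $x$ become small units of the form $(t^{m_1},\dots,t^{m_k},a)$, with $\gcd(m_1,\dots,m_k)=g$ and with $a=x$ or $a=\varphi(x)$. We may apply Theorem \ref{thm:slide} with any of the $k$ factors in the role of $T_0$.

By Theorem \ref{thm:slide}(2), after adjoining a variable we may replace $m_j$ by $m_j-m_i$ whenever $m_j>m_i$, leaving the other entries unchanged. The Euclidean algorithm makes all the $m_i$ equal to $g$, for both surfaces. One more application, with $m=g$, replaces $\varphi(x)$ by $x$. Hence $X_1\times\C^2\simeq X_2\times\C^2$.

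Finally let $g=1$. We now use only Theorem \ref{thm:slide}(1). Since it imposes no condition when $m=1$, it suffices to make one of the $m_i$ equal to $1$ for each surface. This is already so if $k=1$. If $k\geq2$, we may assume that $m_k$ is odd. We can add to $m_1$ positive multiples of $m_2^2,\dots,m_{k-1}^2$, and by the Chinese remainder theorem we can thereby make it prime to $m_k$.

We thus have two coprime entries $m,m'$ with $m$ odd. Suppose that $m>1$. The powers of $-(1+m)$ modulo $m^2$ are all the classes congruent to $\pm1$ modulo $m$. So we can replace $m'$ by any positive integer congruent to $\pm m'$ modulo $m$, at the cost of changing the remaining entries. One such integer is odd and smaller than $m$, and it is prime to $m$. Exchanging the roles of the two entries and repeating, we reach $1$.
\end{proof}

The conditions on $T_X$ can often be read from the plane curve $Q=0$. At a point $(0,\gamma)$ of this curve, with maximal ideal $\mathfrak m$, consider the condition
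\begin{equation}\label{eq:star}
x^n\in\mathfrak mQ+(\der Q/\der z)\quad\text{in }\C[[x,z-\gamma]].
\end{equation}
It holds for all large $n$ if the curve is reduced at this point.

\begin{prop}\label{prop:explicit}
Let $X_i=X_{Q_i,n_i}$ with $2\leq n=n_1\leq n_2$.
\begin{enumerate}
\item Suppose that $k(X_1)=k(X_2)=0$. Then $X_1$ and $X_2$ are stably isomorphic if and only if there is an isomorphism $\C[x,z]/(x^n,Q_2)\to\C[x,z]/(x^n,Q_1)$ which maps $x$ into $\C^*x$ and, in case $n<n_2$, the pair $(Q_2,n)$ satisfies \eqref{eq:star} at every root of $Q_2(0,z)$.
\item Suppose that $X_1$ and $X_2$ have the same $k\geq1$ and the same $g$. Let $C_i$ be the completion of the curve $Q_i=0$ at its singular points on the line $x=0$, and suppose that $(Q_i,n_i)$ satisfies \eqref{eq:star} at these points. Then $X_1$ and $X_2$ are stably isomorphic if and only if there is an isomorphism $C_1\simeq C_2$ under which the intersection numbers of the branches with $x=0$ agree modulo $g$, up to a common sign.
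\end{enumerate}
\end{prop}

\begin{proof}
We first check that \eqref{eq:star} holds if and only if $T_{Q,n}$ has a derivation with $\delta x=0$ and $\delta y=1$, that is, if and only if $x^n\in(P,Q_z)$. If $x^n=FQ+F'Q_z$ with $F\in\mathfrak m$, then $x^n(1-Fy)=-FP+F'Q_z$. Conversely, let $x^n\in(P,Q_z)$. Setting $y=0$ gives $x^n\equiv FQ$ modulo $Q_z$ for some $F$. If $F\notin\mathfrak m$, setting $y=1/F(0)$ gives $x^n\in\mathfrak mx^n+(Q_z)$, so $x^n\in(Q_z)$. In both cases \eqref{eq:star} holds.

By Lemma \ref{lem:product}, condition \eqref{eq:star} therefore gives $T_{Q,n}\simeq C\la y\ra$ by a map fixing $x$. The entries of $\ord x$ are then the intersection numbers of the branches of $C$ with $x=0$. So (2) follows from Theorem \ref{thm:main} and Lemma \ref{lem:slice}.

For (1), we rescale $x$ so that all isomorphisms fix it, and we work at one root. An isomorphism of the two Artinian rings lifts to an automorphism of $\C[[x,z]]$ which maps $Q_2$ to a unit multiple of $Q_1$ modulo $x^n$. It thus gives $T_{Q_2,n}\simeq T_{Q_1,n}$. If $(Q_2,n)$ satisfies \eqref{eq:star}, then also $T_{Q_2,n}\simeq T_{Q_2,n_2}$, since both are products. This proves sufficiency.

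Conversely, let $T_{Q_2,n_2}\simeq T_{Q_1,n}$. Reducing modulo $x^n$ and applying Lemma \ref{lem:slice}, we get an isomorphism of the Artinian rings. Hence $T_{Q_2,n_2}\simeq T_{Q_2,n}$. Suppose that $n<n_2$, and write $Q=Q_2$. The Jacobian ideals $(x^{n_2},Q_z)$ and $(x^n,Q_z)$ of these tubes relative to $x$ correspond to each other. Setting $y=0$, we get $x^n\in(x^{n_2},Q,Q_z)$, and so $x^n\in(Q,Q_z)$. Thus $(Q,n_2)$ satisfies \eqref{eq:star}. Transporting the derivation and dividing it by a unit, we see that $(Q,n)$ does too.
\end{proof}

\begin{example}
Let $n\geq4$, $Q_1=(z^2-x^3)((z-1)^m-x)$ and $Q_2=(z^3-x^2)((z-1)^m-x)$. Both surfaces have $k=1$ and $g=m$. Each curve has an ordinary cusp at the origin, where \eqref{eq:star} holds, and the intersection numbers with $x=0$ are $2$ and $3$. So $X_{Q_1,n}$ and $X_{Q_2,n}$ are stably isomorphic if and only if $3\equiv\pm2$ modulo $m$, that is, $m\in\{1,5\}$.
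\end{example}

Theorem \ref{thm:main} and \cite{Pol} decide whether $X_1\times\C^r\simeq X_2\times\C^r$ for all $r$, with one exception.

\begin{question}
In case (c) with $g\geq2$, is $X_1\times\C$ always isomorphic to $X_2\times\C$?
\end{question}

A test case is given, for large $n$, by $Q_1=(z^2-x^5)((z-1)^6-x)$ and $Q_2=((z^2-x)^2-x^2z)((z-1)^6-x)$. Here $g=6$, both curves have a singular point of type $A_4$, and the intersection numbers are $2$ and $4$.

\end{document}
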